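\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Existence and nonexistence for critical Schr\"odinger equations with a Hardy potential: Smets' theorem in dimensions other than four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider positive finite energy solutions of
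\begin{equation*}
-\Delta u-\frac{\mu}{|x|^2}u=K(x)u^{\frac{N+2}{N-2}}\quad\hbox{in }\R^N\setminus\{0\},
\end{equation*}
where $N\geq3$, $0<\mu<\frac{(N-2)^2}{4}$ and $K$ is a positive function on $\Sp^N=\R^N\cup\{\infty\}$ with $K(0)=K(\infty)$. Smets proved that for $N=4$ a solution exists for every such $K$ of class $C^2$. We decide what happens in all other dimensions. If $N\geq5$, then for each $\mu$ there is a smooth $K$, constant outside a small ball, for which no solution exists. If $N=3$, then a solution exists for every $K$ of class $C^1$. In dimensions $3$ and $4$ existence fails in each H\"older class $C^\beta$ with $\beta<N-2$.
\end{abstract}

\section*{Introduction}
\setcounter{section}{1}

We are concerned with the problem
\begin{equation}\label{eq}
-\Delta u-\frac{\mu}{|x|^2}u=K(x)u^{2^*-1},\quad u>0\quad\hbox{in }\R^N\setminus\{0\},\qquad u\in\D^{1,2}(\R^N),
\end{equation}
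where $N\geq3$, $2^*:=\frac{2N}{N-2}$ and $0<\mu<\overline\mu:=\frac{(N-2)^2}{4}$. Attractive inverse-square potentials mark the transition between regular and singular potentials in quantum mechanics \cite{FrankLandSpector}. They scale like the Laplacian and like the critical power. As a result, compactness in \eqref{eq} can be lost in two ways: by concentration at $0$ or $\infty$, where the potential is felt, and by concentration at any other point, where it is not.

For $\mu=0$, \eqref{eq} is the problem of prescribing scalar curvature on the sphere. It is subject to the obstruction of Kazdan and Warner \cite{KazdanWarner}, and further nonexistence results were obtained through blow-up analysis by Malchiodi and Mayer \cite{MalchiodiMayer}. For $\mu>0$ and constant $K$ the solutions were classified by Terracini \cite{Terracini}. For $\mu>0$ and variable $K$, dilations still give an obstruction: there is no solution if $K$ is strictly monotone along the rays from the origin. This is excluded by the following condition, which we assume from now on.
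\begin{itemize}
\item[(K)] $K$ is continuous and positive on $\Sp^N=\R^N\cup\{\infty\}$, and $K(0)=K(\infty)=1$.
\end{itemize}
The value $1$ is only a normalization. Smoothness of $K$ will always refer to $\Sp^N$, so it includes the point $\infty$.

Smets \cite{Smets} discovered that in dimension four nothing more is needed: if $N=4$ and $0<\mu<\overline\mu$, then \eqref{eq} has a solution for every $K\in C^2(\Sp^4)$ satisfying (K). In contrast with the case $\mu=0$, no pinching, symmetry or index counting condition appears. The results available in other dimensions need additional hypotheses. Felli and Schneider \cite{FelliSchneider1} treat coefficients close to a constant. Abdellaoui, Felli and Peral \cite{AbdellaouiFelliPeral} apply concentration-compactness in any dimension under further assumptions on $K$. The degree theory of \cite{FelliSchneider2} concerns weighted equations whose exponent is below the Sobolev one. As far as we know, it has remained open whether Smets' theorem holds for any $N\neq4$. We answer this question for all $N$ and all $\mu\in(0,\overline\mu)$.

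Let $P:=(1,0,\dots,0)$ and
$$\varrho(x):=\frac{|x-P|}{|x+P|},\qquad k(\tau):=\begin{cases}e^{-1/(1-\tau)}&\hbox{if }\tau<1,\\ 0&\hbox{if }\tau\geq1.\end{cases}$$
For $\beta\in(0,2]$, $s\in(0,\frac12)$ and $M\geq1$ consider
\begin{equation}\label{defK}
K(x):=1+M\,k\big(\varrho(x)^\beta/s^\beta\big).
\end{equation}
This function satisfies (K). It equals $1$ outside the ball $\{\varrho<s\}$, which shrinks to $P$ as $s\to0$. It is of class $C^\infty$ if $\beta=2$, and of H\"older class $C^\beta$ if $\beta$ is not an integer.

We begin with nonexistence.

\begin{Th}\label{Th1}
Let $N\geq3$, $0<\mu<\overline\mu$, $0<\beta\leq2$ and $\beta<N-2$. There is $s_0>0$ such that for every $s\in(0,s_0)$ and all sufficiently large $M$, problem \eqref{eq} with $K$ given by \eqref{defK} has no solution. In particular, if $N\geq5$, then \eqref{eq} has no solution for some $K\in C^\infty(\Sp^N)$ satisfying (K).
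\end{Th}

\noindent The theorem excludes solutions at all energy levels, not only ground states. In dimension three the answer is the opposite one.

\begin{Th}\label{Th2}
Let $N=3$ and $0<\mu<\frac14$. If $K\in C^1(\Sp^3)$ satisfies (K), then \eqref{eq} has a solution.
\end{Th}

Together with Smets' theorem for $N=4$, these results give a complete classification.

\begin{Cor}
Let $N\geq3$, $0<\mu<\overline\mu$ and $0<\beta\leq\infty$. Problem \eqref{eq} is solvable for every $K\in C^\beta(\Sp^N)$ satisfying (K) if and only if $N\leq4$ and $\beta\geq N-2$.
\end{Cor}

The proof of Theorem \ref{Th1} uses no blow-up analysis. We localize the Pohozaev identity at the peak $P$ of $K$, and control its error terms by testing the equation with a function equal to $|x-P|^\beta u$ near $P$. By the Hardy inequality centered at $P$, this test is coercive when $\beta^2/4<\overline\mu$, and this is the only place where the dimension matters. Away from the peak the solution is controlled by reflections. For Theorem \ref{Th2} we use a mountain pass between concentration at $0$ and concentration at $\infty$, with an interaction estimate in the manner of Bahri and Li \cite{BahriLi}. In place of the analysis of flow lines in \cite{Smets} we lower the exponent. We then exclude blow-up by the sign of the regular part of the Green function, following the approach of Schoen and of Li and Zhu \cite{LiZhu} on compact manifolds.

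We do not characterize the coefficients for which \eqref{eq} is solvable when $N\geq5$.

Section \ref{sec:setting} fixes the functional framework and contains two weighted estimates for solutions. Theorems \ref{Th1} and \ref{Th2} are proved in Sections \ref{sec:Th1} and \ref{sec:Th2} respectively. The latter proof needs a uniform bound for subcritical solutions, Lemma \ref{LemBound}, which is established in Section \ref{sec:blowup}.

\section{Variational setting}\label{sec:setting}

We write $|\cdot|_q$ for the $L^q$-norm and $f_+:=\max\{f,0\}$. We put $h(x):=\mu|x|^{-2}$, and $S$ denotes the best constant in the Sobolev inequality $S|f|_{2^*}^2\leq|\nabla f|_2^2$ on $\R^N$. By the Hardy inequality
\begin{equation}\label{Hardy}
\overline\mu\int_{\R^N}\frac{f^2}{|x-x_0|^2}\,dx\leq\int_{\R^N}|\nabla f|^2\,dx,\qquad x_0\in\R^N,
\end{equation}
the formula
$$\|f\|^2:=\int_{\R^N}|\nabla f|^2-hf^2\,dx$$
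defines an equivalent norm on $\D^{1,2}(\R^N)$. Solutions of \eqref{eq} are understood in the weak sense. If $K$ is H\"older continuous, they are of class $C^2$ in $\R^N\setminus\{0\}$, see \cite{BrezisKato,GilbargTrudinger}.

We also work on the cylinder $\cZ:=\R\times\Sp^{N-1}$, setting
\begin{equation}\label{EF}
x=e^t\omega,\qquad v(t,\omega)=|x|^{\frac{N-2}{2}}u(x),\qquad a:=\overline\mu-\mu>0.
\end{equation}
Coefficients, weights and sets keep their names when carried over to $\cZ$. The map $u\mapsto v$ is an isomorphism of $\D^{1,2}(\R^N)$ onto $H^1(\cZ)$, and
$$\|u\|^2=\int_{\cZ}|\nabla v|^2+av^2=:\|v\|^2,\qquad |u|^{2^*}dx=|v|^{2^*}dt\,d\omega.$$
Equation \eqref{eq} becomes
\begin{equation}\label{eqZ}
-\Delta v+av=Kv^{2^*-1}\quad\hbox{on }\cZ.
\end{equation}

The first lemma is a two-pole Hardy inequality of the kind studied in \cite{FelliMarchiniTerracini}.

\begin{Lem}\label{LemHardy}
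For every $\kappa<\overline\mu$ there is $\delta\in(0,\frac14)$ such that
$$\kappa\int_{B(P,\delta)}\frac{f^2}{|x-P|^2}\,dx\leq\|f\|^2\quad\hbox{for all }f\in\D^{1,2}(\R^N).$$
\end{Lem}
\begin{proof}
Let $\zeta$ be equal to $0$ in $B(P,\delta)$, equal to $\pi/2$ outside $B(P,\sqrt\delta)$, and affine in $\log|x-P|$ in between. Then $|\nabla\zeta|_N\to0$ as $\delta\to0$. For $f_1:=f\cos\zeta$ and $f_2:=f\sin\zeta$ the H\"older and Sobolev inequalities give
$$\|f_1\|^2\leq\|f_1\|^2+\|f_2\|^2=\|f\|^2+\int_{\R^N}|\nabla\zeta|^2f^2\,dx\leq\big(1+C|\nabla\zeta|_N^2\big)\|f\|^2.$$
On the support of $f_1$ we have $h\leq4\mu\delta|x-P|^{-2}$. Hence, by \eqref{Hardy},
$$\|f_1\|^2\geq(\overline\mu-4\mu\delta)\int_{B(P,\delta)}\frac{f^2}{|x-P|^2}\,dx,$$
and it suffices to take $\delta$ small.
\end{proof}

Let $0<\beta\leq2$ and $\beta<N-2$. We fix $\kappa\in(\beta^2/4,\overline\mu)$, take $\delta$ from Lemma \ref{LemHardy}, and define
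$$\psi(x):=\min\{|x-P|,\delta\}^{\beta/2}.$$
We also fix $\chi\in C_0^\infty(B(P,\frac12))$ with $\chi=1$ in $B(P,\frac14)$, and put $Y(x):=\chi(x)(x-P)$.

\begin{Lem}\label{LemWeighted}
There is $C_0=C_0(N,\mu,\beta)$ with the following property. If $K\in W^{1,1}_{loc}(\R^N)$ is H\"older continuous and $u$ solves \eqref{eq}, then
\begin{eqnarray}
\|\psi u\|^2&\leq&C_0\int_{\R^N}\psi^2Ku^{2^*}\,dx,\label{W1}\\
-\int_{\R^N}(Y\cdot\nabla K)\,u^{2^*}\,dx&\leq&C_0\|\psi u\|^2.\label{W2}
\end{eqnarray}
\end{Lem}
\begin{proof}
We have $|\nabla\psi|=\frac\beta2\psi/|x-P|$ in $B(P,\delta)$ and $\nabla\psi=0$ elsewhere. So $\psi u$ and $\psi^2u$ belong to $\D^{1,2}(\R^N)$ by \eqref{Hardy}. Testing \eqref{eq} with $\psi^2u$ and using Lemma \ref{LemHardy}, we get
$$\|\psi u\|^2=\int_{\R^N}\psi^2Ku^{2^*}+|\nabla\psi|^2u^2\,dx\leq\int_{\R^N}\psi^2Ku^{2^*}\,dx+\frac{\beta^2}{4\kappa}\|\psi u\|^2.$$
Since $\beta^2<4\kappa$, this proves \eqref{W1}.

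Next multiply \eqref{eq} by $Y\cdot\nabla u+\frac1{2^*}u\diver Y$ and integrate by parts. The result is
\begin{equation}\label{PohY}
-\frac1{2^*}\int_{\R^N}(Y\cdot\nabla K)u^{2^*}dx=\int_{\R^N}\Big(DY-\frac{\diver Y}{N}\,\mathrm{Id}\Big)\nabla u\cdot\nabla u\,dx+\int_{\R^N}Wu^2\,dx,
\end{equation}
where
$$W:=\frac12\diver(hY)-\frac1{2^*}h\diver Y-\frac1{2\cdot2^*}\Delta\diver Y$$
is bounded and supported in $B(P,\frac12)$. The matrix in \eqref{PohY} is bounded and vanishes in $B(P,\frac14)$. Outside this ball $\psi$ is a positive constant, so the first integral on the right is at most $C\|\psi u\|^2$. Since $\beta\leq2$, we have $|W|\leq C\psi^2|x-P|^{-2}$. By \eqref{Hardy}, the second integral is also at most $C\|\psi u\|^2$.
\end{proof}

\section{Proof of Theorem \ref{Th1}}\label{sec:Th1}

In this section $K$ is given by \eqref{defK}, $u$ is a solution of \eqref{eq}, and $v$ is defined by \eqref{EF}. Let $\theta\in[0,\pi]$ be the angle between $\omega$ and $P$. Then
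$$\varrho^2=\frac{\cosh t-\cos\theta}{\cosh t+\cos\theta}.$$
If $\cos\theta\leq0$, then $K=1$. If $\cos\theta>0$, then $\varrho$ increases with $|t|$. Thus $K$ is even in $t$ and nonincreasing in $|t|$. Its only maximum point is $P$. Note also that for $0<c<1$ the set $\{\varrho<c\}$ is a Euclidean ball centered at $\frac{1+c^2}{1-c^2}P$.

We first apply the method of moving planes and spheres, in the integral form used in \cite{Terracini}.

\begin{Lem}\label{LemMono}
The function $v$ depends only on $|t|$ and $\theta$, and it is nonincreasing in each of them.
\end{Lem}
\begin{proof}
For $\lambda>0$ we consider two families of reflections.
\begin{itemize}
\item[(i)] $D_\lambda=\{x\cdot\nu>\lambda\}$, where $\nu$ is a fixed unit vector with $\nu\cdot P\leq0$. Here $x^\lambda$ is the reflection of $x$ in $\partial D_\lambda$, and $u_\lambda(x)=u(x^\lambda)$.
\item[(ii)] $D_\lambda=\{|x|>e^\lambda\}$, $x^\lambda=e^{2\lambda}x/|x|^2$ and $u_\lambda(x)=(e^\lambda/|x|)^{N-2}u(x^\lambda)$. On $\cZ$ the function $u_\lambda$ corresponds to $v(2\lambda-t,\omega)$.
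\end{itemize}
In both cases $K(x^\lambda)\geq K(x)$ for $x\in D_\lambda$. In case (i) this holds because the centers of the balls $\{\varrho<c\}$ lie outside $D_\lambda$. In case (ii) it holds because $|2\lambda-t|<t$ for $t>\lambda$. Moreover $h(x^\lambda)>h(x)$ in $D_\lambda$ in case (i), while in case (ii) $K(x^\lambda)>K(x)$ at $x=e^{2\lambda}P$. Therefore
\begin{equation}\label{super}
-\Delta u_\lambda-hu_\lambda=Ku_\lambda^{2^*-1}+g_\lambda\quad\hbox{in }D_\lambda,\qquad g_\lambda\geq0,\quad g_\lambda\not\equiv0.
\end{equation}
Let $z:=(u-u_\lambda)_+$ in $D_\lambda$ and $z:=0$ elsewhere, so that $z\in\D^{1,2}(\R^N)$. Put $I(\lambda):=\int_{\{z>0\}}u^{2^*}dx$. Testing the difference of \eqref{eq} and \eqref{super} with $z$, we obtain
$$\|z\|^2\leq(2^*-1)|K|_\infty\int_{\R^N}u^{2^*-2}z^2\,dx\leq C\,I(\lambda)^{2/N}\|z\|^2$$
with $C$ independent of $\lambda$. Hence $I(\lambda)=0$ whenever $I(\lambda)<C^{-N/2}$.

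It follows that $\Lambda:=\{\lambda>0:\;I(\lambda)=0\}$ contains all large $\lambda$. This set is closed in $(0,\infty)$, by continuity of $u$ away from the origin. Let $\lambda\in\Lambda$. By \eqref{super}, $u_\lambda-u$ is nonnegative, superharmonic and not identically zero in $D_\lambda$, so it is positive there. Dominated convergence gives $I(\lambda')\to0$ as $\lambda'\to\lambda$, and so $\Lambda$ is open. Thus $\Lambda=(0,\infty)$, and $u\leq u_\lambda$ in $D_\lambda$ for all $\lambda\geq0$.

Let $x\neq x'$ satisfy $|x|=|x'|$ and $x\cdot P\leq x'\cdot P$. Case (i) with $\nu=(x-x')/|x-x'|$ and $\lambda=0$ gives $u(x)\leq u(x')$. This is the assertion about $\theta$. Case (ii) gives $v(t,\omega)\leq v(2\lambda-t,\omega)$ for $t\geq\lambda\geq0$. So $v$ is nonincreasing in $t\geq0$, and $v(t,\omega)\leq v(-t,\omega)$ there. Since $v(-t,\omega)$ also solves \eqref{eqZ}, the reverse inequality holds as well.
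\end{proof}

Monotonicity lets us estimate $v$ everywhere by its values on the peak of $K$.

\begin{Lem}\label{LemOuter}
There is $C=C(N,\mu,\beta,s)$, independent of $M$ and $u$, such that
\begin{eqnarray}
\int_{\{|t|\leq2\}}\psi^2v^{2^*}&\leq&C\int_{\{\varrho\leq s/2\}}\psi^2v^{2^*},\label{O1}\\
\int_{\{|t|\geq2\}}v^{2^*}&\leq&CM^{-\frac{N-2}{2}}.\label{O2}
\end{eqnarray}
\end{Lem}
\begin{proof}
Choose $\gamma\in(0,\frac12)$ so small that $\Theta(t,\theta):=(\gamma t,\gamma\theta)$ maps $[-2,2]\times[0,\pi]$ into $\{\varrho\leq s/2\}$. Lemma \ref{LemMono} gives $v\leq v\circ\Theta$. On this rectangle $\psi^2$ is comparable with $(t^2+\theta^2)^{\beta/2}$, so $\psi\leq C\psi\circ\Theta$. The volume element is a multiple of $\sin^{N-2}\theta\,d\theta\,dt$, and $\sin\theta\leq C\sin(\gamma\theta)$. A change of variables now yields \eqref{O1}. It also yields
\begin{equation}\label{O3}
\int_{\{1\leq t\leq2\}}v^{2^*}\leq C\int_Ev^{2^*},\qquad E:=\{\gamma\leq t\leq2\gamma,\ \theta\leq\gamma\pi\}.
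\end{equation}

For \eqref{O2} we use the stability of monotone solutions, with test functions as in \cite{Farina}. On $\{t>0\}$ the functions $K$ and $v$ are smooth. Since $\partial_tK\leq0$ there, $\xi:=-\partial_tv\geq0$ satisfies
$$-\Delta\xi+a\xi\geq(2^*-1)Kv^{2^*-2}\xi\quad\hbox{in }\{t>0\}.$$
As $v$ is positive and lies in $H^1(\cZ)$, we have $\xi\not\equiv0$, and hence $\xi>0$. Multiplying by $\phi^2/\xi$ and integrating, we get
$$(2^*-1)\int_{\cZ}Kv^{2^*-2}\phi^2\leq\|\phi\|^2$$
for $\phi\in C_0^\infty(\{t>0\})$, and by density for $\phi\in H^1_0(\{t>0\})$. Let $\eta$ be bounded, Lipschitz and supported in $\{t>0\}$. By \eqref{eqZ}, $\|\eta v\|^2=\int_{\cZ}\eta^2Kv^{2^*}+|\nabla\eta|^2v^2$. So the choice $\phi=\eta v$ gives
\begin{equation}\label{stab}
(2^*-2)\int_{\cZ}\eta^2Kv^{2^*}\leq\int_{\cZ}|\nabla\eta|^2v^2.
\end{equation}

Take first $\eta=\zeta^{N/2}$, where $\zeta\geq0$ is smooth, equals $1$ on $E$, and has compact support in $\{t>0,\ \varrho<3s/4\}$. On this set $K\geq cM$ with $c=c(\beta)>0$. By \eqref{stab} and the H\"older inequality,
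$$M\int_{\cZ}\zeta^Nv^{2^*}\leq C\int_{\cZ}\zeta^{N-2}v^2\leq C\Big(\int_{\cZ}\zeta^Nv^{2^*}\Big)^{\frac{N-2}{N}}.$$
Hence $\int_Ev^{2^*}\leq CM^{-N/2}$. Now take $\eta=\min\{(t-1)_+,1\}$ in \eqref{stab}. Since $K\geq1$, we find with the help of \eqref{O3} that
$$\int_{\{t\geq2\}}v^{2^*}\leq C\int_{\{1\leq t\leq2\}}v^2\leq C\Big(\int_Ev^{2^*}\Big)^{\frac{N-2}{N}}\leq CM^{-\frac{N-2}{2}}.$$
As $v$ is even in $t$, this proves \eqref{O2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
Choose $s_0\in(0,\frac12)$ such that
$$\{\varrho\leq s_0\}\subset B(P,\delta)\qquad\hbox{and}\qquad 36\,C_0^2s_0^\beta\leq\beta.$$
Fix $s<s_0$ and suppose that $u$ is a solution. In $\{0<\varrho<s\}$ we have $\chi=1$, $\varrho^\beta\geq\psi^2/9$ and
$$(x-P)\cdot\nabla\log\varrho=1-\frac{(x-P)\cdot(x+P)}{|x+P|^2}\geq1-\varrho\geq\frac12.$$
Since $-k'\geq k$ on $[0,\infty)$, it follows that
$$-Y\cdot\nabla K\geq\frac\beta2\,\frac{\varrho^\beta}{s^\beta}(K-1)\geq\frac{\beta}{18s^\beta}\,\psi^2(K-1)\geq2C_0^2\,\psi^2(K-1).$$
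In $\{\varrho\geq s\}$ both $\nabla K$ and $K-1$ vanish. So \eqref{W2} gives
\begin{equation}\label{peak}
\int_{\R^N}\psi^2(K-1)u^{2^*}\,dx\leq\frac1{2C_0}\|\psi u\|^2.
\end{equation}
Inserting this into \eqref{W1}, we arrive at
\begin{equation}\label{rest}
\|\psi u\|^2\leq2C_0\int_{\R^N}\psi^2u^{2^*}\,dx.
\end{equation}

We split the last integral. On $\{\varrho\leq s/2\}$ we have $K-1\geq cM$. Hence \eqref{O1} and \eqref{peak} imply
$$\int_{\{|t|\leq2\}}\psi^2v^{2^*}\leq\frac CM\|\psi u\|^2.$$
By \eqref{O2} and the H\"older and Sobolev inequalities,
$$\int_{\{|t|\geq2\}}\psi^2v^{2^*}\leq\Big(\int_{\{|t|\geq2\}}v^{2^*}\Big)^{2/N}|\psi u|_{2^*}^2\leq CM^{-\frac{N-2}{N}}\|\psi u\|^2.$$
Since $\psi u\neq0$, \eqref{rest} yields $1\leq C\big(M^{-1}+M^{-(N-2)/N}\big)$ with $C$ independent of $M$. This is false for large $M$.
\end{proof}

\section{Proof of Theorem \ref{Th2}}\label{sec:Th2}

From now on $N=3$ and $K\in C^1(\Sp^3)$. Thus $0<a<\frac14$ and $|K-1|\leq Ce^{-|t|}$ on $\cZ$. For $5\leq p\leq6$ we consider
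\begin{equation}\label{eqp}
-\Delta v+av=Kv^{p-1},\qquad v>0,\qquad v\in H^1(\cZ).
\end{equation}
Its solutions are the nontrivial critical points of
$$\J_p(v):=\frac12\|v\|^2-\frac1p\int_{\cZ}Kv_+^p.$$
They lie on the Nehari manifold $\cN_p:=\{v\neq0:\;\J_p'(v)(v)=0\}$. Recall that $\cN_p$ is a complete manifold of class $C^2$, and that Palais--Smale sequences of $\J_p|_{\cN_p}$ are Palais--Smale sequences of $\J_p$. On $\cN_p$ the functional $\J_p$ is a constant multiple of $\|v\|^2$, and we measure levels by $\|v\|^2$. If $v_+\neq0$, then exactly one positive multiple of $v$ lies on $\cN_p$, and its squared norm is
$$\E_p(v):=\|v\|^{\frac{2p}{p-2}}\Big(\int_{\cZ}Kv_+^p\Big)^{-\frac2{p-2}}.$$
We put $m_p:=\inf\E_p>0$.

If $K$ is replaced by $1$, then every solution of \eqref{eqp} is a translate in $t$ of
$$w_p(t):=\Big(\frac{pa}2\Big)^{\frac1{p-2}}\Big(\cosh\frac{(p-2)\sqrt a\,t}{2}\Big)^{-\frac2{p-2}}.$$
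For $p=6$ this is due to Terracini \cite{Terracini}. For $p<6$ it is proved in \cite[Corollary 1.3]{DolbeaultEstebanLoss} under the condition $a\leq8/(p^2-4)$, which holds because $a<\frac14$. Let $\ell_p:=\|w_p\|^2$. Translating $w_p$ to infinity shows that $m_p\leq\ell_p$. We omit the index in $\E_6$, $m_6$, $\ell_6$ and $w_6$.

Interpolation between $L^2$ and $L^6$ gives
\begin{equation}\label{interp}
\E_p(v)\geq\big(a/|K|_\infty\big)^{\frac{6-p}{2p-4}}\,\E(v).
\end{equation}
Also $\E_p\to\E$ as $p\to6$, uniformly on compact subsets of $\{v_+\neq0\}$. Hence $m_p\to m$. Clearly $\ell_p\to\ell$ as well.

\begin{Lem}\label{LemStrict}
$m<S^{3/2}|K|_\infty^{-1/2}$.
\end{Lem}
\begin{proof}
By (K), the maximum of $K$ is attained at some $x_0\in\R^3$. Let
$$U_\eps(x):=(3\eps^2)^{1/4}(\eps^2+|x-x_0|^2)^{-1/2},$$
so that $|\nabla U_\eps|_2^2=|U_\eps|_6^6=S^{3/2}$. For small $\eps$ we have $\int_{\R^3}hU_\eps^2\,dx\geq c\eps$ with $c>0$. Since $K$ is Lipschitz and $\nabla K(x_0)=0$, dominated convergence gives $\int_{\R^3}KU_\eps^6\,dx=|K|_\infty S^{3/2}+o(\eps)$. Therefore
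$$m^2\leq\frac{(S^{3/2}-c\eps)^3}{|K|_\infty S^{3/2}+o(\eps)}<\frac{S^3}{|K|_\infty}$$
if $\eps$ is small enough.
\end{proof}

\begin{Lem}\label{LemPS}
Let $\J_p'(v_n)\to0$ and $\|v_n\|^2\to c\in(0,2m_p)$. If $p=6$, assume in addition that $c=m$ or that $(v_n)$ is bounded in $L^\infty(\cZ)$. Then, along a subsequence, one of the following holds:
\begin{itemize}
\item[(a)] $(v_n)$ converges in $H^1(\cZ)$ to a solution of \eqref{eqp};
\item[(b)] $c=\ell_p$ and $\|v_n-w_p(\cdot-t_n)\|\to0$ for some $(t_n)$ with $|t_n|\to\infty$.
\end{itemize}
\end{Lem}
\begin{proof}
Note that $\int_{\cZ}K(v_n)_+^p\to c$. Suppose that $v_n(\cdot+t_n)\weakto0$ for every sequence $(t_n)$. Lions' lemma (see \cite[Lemma 1.21]{Willem}, whose proof applies on $\cZ$) gives $v_n\to0$ in $L^q(\cZ)$ for $2<q<6$. If $p<6$ or $(v_n)$ is bounded in $L^\infty$, this contradicts $c>0$. In the remaining case $p=6$ and $c=m$. We apply the Sobolev inequality, in its cylindrical form $S|f|_6^2\leq|\nabla f|_2^2+\frac14|f|_2^2$, to $f_n:=(v_n-1)_+$. Since $v_n\to0$ in $L^4$, we have $f_n\to0$ in $L^2$ and $(v_n)_+-f_n\to0$ in $L^6$. Hence $m\leq|K|_\infty(m/S)^3$, contrary to Lemma \ref{LemStrict}.

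So, along a subsequence, $v_n(\cdot+t_n)\to v\neq0$ weakly and almost everywhere, where either $t_n=0$ or $|t_n|\to\infty$. In the first case $v$ solves \eqref{eqp}. In the second case it solves \eqref{eqp} with $K=1$, and we may assume that $v=w_p$. In both cases $\|v\|^2\geq m_p$. Put $z_n:=v_n-v(\cdot-t_n)$. By the Brezis--Lieb lemma \cite{BrezisLieb}, both $\|z_n\|^2$ and $\int_{\cZ}K(z_n)_+^p$ tend to $c-\|v\|^2<m_p$. If this limit were positive, it would also be the limit of $\E_p(z_n)\geq m_p$. Thus $z_n\to0$.
\end{proof}

Next we estimate the energy along a segment which joins the two ends of $\cZ$.

\begin{Lem}\label{LemPath}
Let $w^\pm:=w(\cdot\mp T)$. If $T$ is large enough, then
$$\max_{\tau\in[0,1]}\E\big(\tau w^++(1-\tau)w^-\big)<2\ell.$$
\end{Lem}
\begin{proof}
The scalar product of $w^+$ and $w^-$ associated with $\|\cdot\|$ equals
$$\eps_T:=\int_{\cZ}(w^+)^5w^-=\int_{\cZ}w^+(w^-)^5.$$
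We have $\eps_T\to0$ and $\eps_T\geq ce^{-2\sqrt aT}$. As $2\sqrt a<1$, we can fix $\alpha$ with $2\sqrt a<\alpha<\min\{1,6\sqrt a\}$. Then $|K-1|\leq Ce^{-\alpha T}e^{\alpha|t\mp T|}$, and so
$$\int_{\cZ}|K-1|(w^\pm)^6\leq Ce^{-\alpha T}=o(\eps_T).$$
Write $\tau_1=\tau$ and $\tau_2=1-\tau$. Keeping four terms of the binomial expansion in the denominator, we obtain, uniformly in $\tau$,
\begin{eqnarray*}
\E(\tau_1w^++\tau_2w^-)^2&\leq&\frac{\big((\tau_1^2+\tau_2^2)\ell+2\tau_1\tau_2\eps_T\big)^3}{(\tau_1^6+\tau_2^6)\ell+6(\tau_1^5\tau_2+\tau_1\tau_2^5)\eps_T+o(\eps_T)}\\
&=&\ell^2\,\frac{(\tau_1^2+\tau_2^2)^3}{\tau_1^6+\tau_2^6}\Big(1+\big(g(\tau)+o(1)\big)\frac{\eps_T}{\ell}\Big).
\end{eqnarray*}
Here $g$ is continuous and $g(\frac12)=-3$. The quotient $(\tau_1^2+\tau_2^2)^3/(\tau_1^6+\tau_2^6)$ is at most $4$, with equality only at $\tau=\frac12$. The assertion follows from $g<0$ in a neighborhood of $\frac12$, and from $\eps_T\to0$ outside this neighborhood.
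\end{proof}

Levels in $(\ell,2\ell)$ may coincide with the energy of a bubble concentrating at a point of $\cZ$. The next lemma shows that subcritical solutions do not form such bubbles. Its proof occupies Section \ref{sec:blowup}.

\begin{Lem}\label{LemBound}
Let $p_n<6$, $p_n\to6$, and let $v_n$ solve \eqref{eqp} with $p=p_n$. If $\limsup_{n\to\infty}\|v_n\|^2<2m$, then $(v_n)$ is bounded in $L^\infty(\cZ)$.
\end{Lem}

\begin{proof}[Proof of Theorem \ref{Th2}]
Suppose that \eqref{eqp} has no solution for $p=6$. By Ekeland's principle, every minimizing sequence for $\E$ on $\cN_6$ lies at distance $o(1)$ from a Palais--Smale sequence. Alternative (b) of Lemma \ref{LemPS} must hold for the latter. Hence $m=\ell$. Moreover, the barycenter
$$b(v):=|v|_2^{-2}\int_{\cZ}v^2\tanh t$$
satisfies $|b(v_n)|\to1$ along every minimizing sequence. Consequently
$$m':=\inf\{\E(v):\;v_+\neq0,\ b(v)=0\}>\ell.$$

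Fix $T>0$ so large that Lemma \ref{LemPath} applies and $\E(w^\pm)<m'$. Note that $b(w^-)<0<b(w^+)$. Let $\Gamma$ be the set of continuous paths from $w^-$ to $w^+$ in $\{v\in H^1(\cZ):\;v_+\neq0\}$, and let
$$c_p:=\inf_{\gamma\in\Gamma}\max_{\tau\in[0,1]}\E_p(\gamma(\tau)).$$
Every path in $\Gamma$ meets $\{b=0\}$. By \eqref{interp} and Lemma \ref{LemPath},
\begin{equation}\label{levels}
\ell<m'\leq\liminf_{p\to6}c_p\leq\limsup_{p\to6}c_p<2\ell=2m.
\end{equation}
Thus for $p<6$ close to $6$ we have $c_p>\E_p(w^\pm)$ and $\ell_p<c_p<2m_p$. Project the paths radially onto $\cN_p$. The mountain pass theorem on $\cN_p$ provides a Palais--Smale sequence whose squared norms tend to $c_p$. By Lemma \ref{LemPS}, problem \eqref{eqp} has a solution with squared norm $c_p$.

Take such solutions $v_n$ for a sequence $p_n\to6$ with $c_{p_n}\to c$. By \eqref{levels}, $c\in(\ell,2m)$, so Lemma \ref{LemBound} shows that $(v_n)$ is bounded in $L^\infty$. Then $|v_n^{p_n-1}-v_n^5|\leq o(1)v_n$ uniformly on $\cZ$, and hence $\J_6'(v_n)\to0$. Since $c\neq\ell$, Lemma \ref{LemPS} yields a solution of \eqref{eqp} with $p=6$. This is a contradiction.
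\end{proof}

\section{Uniform bound for subcritical solutions}\label{sec:blowup}

We show that an unbounded sequence would consist of a single bubble, and that its tail would violate the Pohozaev identity. The scheme is that of \cite{LiZhu}. The energy bound shortens the pointwise estimates, and the positivity of the mass comes directly from $\mu>0$.

\begin{proof}[Proof of Lemma \ref{LemBound}]
By subcritical regularity theory, each $v_n$ is of class $C^2$ and tends to $0$ as $|t|\to\infty$. By comparison, the decay is exponential. Suppose that $M_n:=\max v_n\to\infty$ along a subsequence. We pass to further subsequences without comment.

After an isometry of $\cZ$ we may assume that $v_n(P)=M_n$. This replaces $K$ by functions $K_n$ and does not change the numbers $m_p$. The gradient of $K$ on $\cZ$ is continuous and vanishes at both ends, so the gradients $\nabla K_n$ are uniformly bounded and equicontinuous. We may assume that $K_n(P)\to K_*>0$. The functions $u_n:=|x|^{-1/2}v_n$ satisfy
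\begin{equation}\label{equn}
-\Delta u_n=hu_n+k_nu_n^{p_n-1}\quad\hbox{in }\R^3\setminus\{0\},\qquad k_n:=K_n|x|^{(p_n-6)/2}.
\end{equation}
We write $y:=x-P$, $r:=|y|$, $B_\rho:=B(P,\rho)$ and $d:=\min\{\dist_{\cZ}(\cdot,P),1\}$. Note that $d/r\to1$ at $P$. Let $\eps_n:=M_n^{-(p_n-2)/2}$.

\medskip
{\em Step 1. There is only one bubble.}
By elliptic estimates, $U_n:=M_n^{-1}u_n(P+\eps_n\,\cdot)$ converges in $C^1_{loc}(\R^3)$ to a solution of $-\Delta U=K_*U^5$ with $0<U\leq U(0)=1$. By \cite{CaffarelliGidasSpruck}, $U(y)=(1+K_*|y|^2/3)^{-1/2}$. Lemma \ref{LemStrict} gives
$$\int_{\R^3}K_*U^6\,dy=S^{3/2}K_*^{-1/2}>m.$$
Now $M_n^{p_n}\eps_n^3=M_n^{(6-p_n)/2}\geq1$ and $\int_{\cZ}K_nv_n^{p_n}=\|v_n\|^2$. Hence there is $R_0$ such that
\begin{equation}\label{An}
\limsup_{n\to\infty}A_n<m,\qquad\hbox{where }A_n:=\int_{\{d\geq R_0\eps_n\}}K_nv_n^{p_n}.
\end{equation}

Let $R_n\to\infty$ and $R_n\eps_n\to0$. Let $\eta_n$ be equal to $0$ for $d\leq R_0\eps_n$, equal to $1$ for $d\geq R_n\eps_n$, and affine in $\log d$ in between. Then $|\nabla\eta_n|_3\to0$. We test the equation with $\eta_n^2v_n$ and use the H\"older inequality and the definition of $m_{p_n}$. This gives
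$$\|\eta_nv_n\|^2=\int_{\cZ}\eta_n^2K_nv_n^{p_n}+o(1)\leq\Big(\frac{A_n}{m_{p_n}}\Big)^{1-2/p_n}\|\eta_nv_n\|^2+o(1).$$
By \eqref{An}, $\|\eta_nv_n\|\to0$. In particular $\int_{\{d\geq R_n\eps_n\}}v_n^6\to0$.

Take any $z_n\in\cZ$ with $\rho_n:=d(z_n)/2\geq R_n\eps_n$. On the unit ball consider
$$\widetilde v_n:=\rho_n^{2/(p_n-2)}v_n\big(\exp_{z_n}(\rho_n\,\cdot)\big).$$
Since $\rho_n\leq1$ and $p_n\leq6$, we have $\widetilde v_n\to0$ in $L^6$. Moreover $-\Delta\widetilde v_n\leq C\widetilde v_n^{\,p_n-2}\,\widetilde v_n$ with respect to uniformly smooth metrics, and $\widetilde v_n^{\,p_n-2}\to0$ in $L^{3/2}$. One step of the Brezis--Kato iteration \cite{BrezisKato} gives $\widetilde v_n\to0$ in $L^{18}_{loc}$. The local maximum principle \cite{GilbargTrudinger} then gives $\widetilde v_n(0)\to0$. As $(R_n)$ and $(z_n)$ were arbitrary, we conclude that
\begin{equation}\label{neck}
\lim_{R\to\infty}\limsup_{n\to\infty}\sup_{\{d\geq R\eps_n\}}d^2v_n^{p_n-2}=0.
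\end{equation}

\medskip
{\em Step 2. The tail converges to a Green function with positive mass.}
Integrating the equation over $\cZ$, we may define
$$\sigma_n:=\int_{\cZ}K_nv_n^{p_n-1}=a\int_{\cZ}v_n.$$
The convergence of $U_n$ implies
\begin{equation}\label{sigma}
\sigma_n\geq cM_n^{p_n-1}\eps_n^3=cM_n\eps_n.
\end{equation}
Fix $\rho\in(0,1)$. By \eqref{neck}, $v_n\to0$ uniformly on $\{d\geq\rho\}$, so $\int_{\{d\geq\rho\}}K_nv_n^{p_n-1}=o(\sigma_n)$. Hence $K_nv_n^{p_n-1}/\sigma_n$ converges to the Dirac mass $\delta_P$. The H\"older inequality on $\{d<\rho\}$ also gives $\limsup_n\sigma_n\leq C\rho^{1/2}$, and thus $\sigma_n\to0$.

The functions $v_n/\sigma_n$ are bounded in $L^1(\cZ)$. Away from $P$ they solve linear equations with uniformly bounded coefficients. Therefore
$$u_n/\sigma_n\to G\geq0\quad\hbox{in }C^1_{loc}(\R^3\setminus\{0,P\}).$$
The norms of $u_n$ and $\Delta u_n$ in $L^1(B_{1/2})$ are $O(\sigma_n)$. In $B_{1/2}$ write $u_n$ as a Newtonian potential plus a harmonic function. The Minkowski inequality then shows that $\int_{B_\rho}u_n^2\,dx\leq C\rho\sigma_n^2$ for $\rho\leq\frac14$. So $u_n/\sigma_n\to G$ also in $L^2(B_{1/4})$, and
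$$-\Delta G=hG+\delta_P\quad\hbox{in }\R^3\setminus\{0\}.$$

Put $H:=G-(4\pi r)^{-1}$, so that $-\Delta H=hG\geq0$ and $hG\not\equiv0$. Since $G\geq0$, the function $H$ is bounded from below near the origin, and $\liminf_{|x|\to\infty}H\geq0$. Hence $H$ extends to a superharmonic function on $\R^3$, and it is positive by the minimum principle. Since $hG\in L^2(B_{1/4})$, the function $H$ is continuous at $P$. Then $|\Delta H|\leq C/r$ near $P$, and interior gradient estimates give $r|\nabla H|\to0$ as $r\to0$. In summary,
\begin{equation}\label{Green}
G=\frac1{4\pi r}+H,\qquad H(P)>0,\qquad r|\nabla H|\to0\ \hbox{ as }r\to0.
\end{equation}

\medskip
{\em Step 3. The contribution of $\nabla k_n$ is negligible.}
By \eqref{neck} there are $R_1>0$ and $\rho_1\in(0,\frac14)$ such that, for large $n$,
$$r^2\big(h+k_nu_n^{p_n-2}\big)\leq\frac3{16}\quad\hbox{if }R_1\eps_n\leq r\leq\rho_1.$$
The functions $r^{-1/4}$ and $r^{-3/4}$ solve $-\Delta f=\frac3{16}r^{-2}f$. So they are positive supersolutions of $-\Delta-h-k_nu_n^{p_n-2}$ in this annulus, and the maximum principle holds there. We have $u_n\leq CM_n$ on the inner sphere and $u_n\leq C\sigma_n$ on the outer one. Thus
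$$u_n\leq CM_n(\eps_n/r)^{3/4}+C\sigma_nr^{-1/4}\quad\hbox{if }R_1\eps_n\leq r\leq\rho_1.$$
By \eqref{sigma}, $M_n^{p_n}\eps_n^4=M_n^2\eps_n^2\leq C\sigma_n^2$. For $R\geq R_1$ and large $n$ it follows that
$$\int_{B_{\rho_1}\setminus B_{R\eps_n}}r\,u_n^{p_n}\,dx\leq CM_n^{p_n}\eps_n^4R^{4-3p_n/4}+C\sigma_n^{p_n}\leq\big(CR^{-1/4}+o(1)\big)\sigma_n^2.$$
On the other hand, for fixed $R$,
$$\int_{B_{R\eps_n}}(y\cdot\nabla k_n)u_n^{p_n}\,dx=M_n^{p_n}\eps_n^4\int_{\{|y|<R\}}y\cdot\nabla k_n(P+\eps_ny)\,U_n^{p_n}\,dy=o(\sigma_n^2),$$
because $U$ is radial and the gradients $\nabla k_n$ are bounded and equicontinuous near $P$. Letting $n\to\infty$ and then $R\to\infty$, we obtain
\begin{equation}\label{Kterm}
\int_{B_\rho}(y\cdot\nabla k_n)u_n^{p_n}\,dx=o(\sigma_n^2)\quad\hbox{for every }\rho\in(0,\rho_1).
\end{equation}

\medskip
{\em Step 4. The Pohozaev identity.}
Let
$$\cP(\rho,f):=\int_{\partial B_\rho}\frac12f\,\partial_rf+\rho(\partial_rf)^2-\frac\rho2|\nabla f|^2.$$
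Multiplying \eqref{equn} by $y\cdot\nabla u_n+\frac12u_n$ and integrating over $B_\rho$, we get
\begin{eqnarray*}
\cP(\rho,u_n)&=&\int_{B_\rho}\Big(h+\frac12y\cdot\nabla h\Big)u_n^2\,dx+\Big(\frac3{p_n}-\frac12\Big)\int_{B_\rho}k_nu_n^{p_n}\,dx\\
&&+\frac1{p_n}\int_{B_\rho}(y\cdot\nabla k_n)u_n^{p_n}\,dx-\rho\int_{\partial B_\rho}\frac12hu_n^2+\frac1{p_n}k_nu_n^{p_n}.
\end{eqnarray*}
For small $\rho$ the first two terms on the right are nonnegative. Divide by $\sigma_n^2$ and let $n\to\infty$. In view of \eqref{Kterm} and Step 2,
$$\cP(\rho,G)\geq-\frac\rho2\int_{\partial B_\rho}hG^2\geq-C\rho.$$
However, \eqref{Green} gives $\cP(\rho,G)\to-\frac12H(P)<0$ as $\rho\to0$. This contradiction proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AbdellaouiFelliPeral} B. Abdellaoui, V. Felli, I. Peral: {\em Existence and multiplicity for perturbations of an equation involving Hardy inequality and critical Sobolev exponent in the whole $\R^N$}, Adv. Differential Equations {\bf 9} (2004), 481--508.

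\bibitem{BahriLi} A. Bahri, Y.Y. Li: {\em On a min-max procedure for the existence of a positive solution for certain scalar field equations in $\R^N$}, Rev. Mat. Iberoamericana {\bf 6} (1990), 1--15.

\bibitem{BrezisKato} H. Brezis, T. Kato: {\em Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. {\bf 58} (1979), 137--151.

\bibitem{BrezisLieb} H. Brezis, E. Lieb: {\em A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. {\bf 88} (1983), 486--490.

\bibitem{CaffarelliGidasSpruck} L. Caffarelli, B. Gidas, J. Spruck: {\em Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. {\bf 42} (1989), 271--297.

\bibitem{DolbeaultEstebanLoss} J. Dolbeault, M.J. Esteban, M. Loss: {\em Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces}, Invent. Math. {\bf 206} (2016), 397--440.

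\bibitem{Farina} A. Farina: {\em On the classification of solutions of the Lane--Emden equation on unbounded domains of $\R^N$}, J. Math. Pures Appl. {\bf 87} (2007), 537--561.

\bibitem{FelliMarchiniTerracini} V. Felli, E.M. Marchini, S. Terracini: {\em On Schr\"odinger operators with multipolar inverse-square potentials}, J. Funct. Anal. {\bf 250} (2007), 265--316.

\bibitem{FelliSchneider1} V. Felli, M. Schneider: {\em Perturbation results of critical elliptic equations of Caffarelli--Kohn--Nirenberg type}, J. Differential Equations {\bf 191} (2003), 121--142.

\bibitem{FelliSchneider2} V. Felli, M. Schneider: {\em Compactness and existence results for degenerate critical elliptic equations}, Commun. Contemp. Math. {\bf 7} (2005), 37--73.

\bibitem{FrankLandSpector} W.M. Frank, D.J. Land, R.M. Spector: {\em Singular potentials}, Rev. Modern Phys. {\bf 43} (1971), 36--98.

\bibitem{GilbargTrudinger} D. Gilbarg, N.S. Trudinger: {\em Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

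\bibitem{KazdanWarner} J.L. Kazdan, F.W. Warner: {\em Scalar curvature and conformal deformation of Riemannian structure}, J. Differential Geom. {\bf 10} (1975), 113--134.

\bibitem{LiZhu} Y.Y. Li, M. Zhu: {\em Yamabe type equations on three-dimensional Riemannian manifolds}, Commun. Contemp. Math. {\bf 1} (1999), 1--50.

\bibitem{MalchiodiMayer} A. Malchiodi, M. Mayer: {\em Prescribing Morse scalar curvatures: pinching and Morse theory}, arXiv:1909.03190.

\bibitem{Smets} D. Smets: {\em Nonlinear Schr\"odinger equations with Hardy potential and critical nonlinearities}, Trans. Amer. Math. Soc. {\bf 357} (2005), 2909--2938.

\bibitem{Terracini} S. Terracini: {\em On positive entire solutions to a class of equations with a singular coefficient and critical exponent}, Adv. Differential Equations {\bf 1} (1996), 241--264.

\bibitem{Willem} M. Willem: {\em Minimax Theorems}, Birkh\"auser, Boston, 1996.

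\end{thebibliography}

\end{document}
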